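\documentclass{iopart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}

\begin{document}

\title{Coupled-channel superpotentials and the mode stability of charged dilaton black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-extremal static charged black holes of Einstein--Maxwell--dilaton
theory are shown to have no exponentially growing modes, for every dilaton
coupling and in every dimension $D\geq4$. The same is proved for the
multi-charge black holes of theories with several dilatons and Maxwell fields
obeying the orthogonal intersection rule. The scalar-type perturbations form a
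coupled-channel problem, which is factorized by a matrix superpotential. The
factorization solution is built from static perturbations. These split into
channels with two different thresholds, and the order of the thresholds is
used to show that the superpotential has no singularity. An example shows that
such a factorization can fail for other couplings.
\end{abstract}

\section{Introduction}

The linear stability of a static black hole can usually be turned into a
question about a Schr\"odinger operator on a line: no mode grows if this
operator is non-negative. For Schwarzschild and Reissner--Nordstr\"om black
holes the perturbation equations decouple, and many cases have been settled by
finding a suitable scalar superpotential, known in this subject as an
$S$-deformation \cite{IK,KI}. A dilaton changes the situation. On the charged
black holes of Gibbons and Maeda \cite{GM} and of Garfinkle, Horowitz and
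Strominger \cite{GHS}, the metric, Maxwell and dilaton perturbations are
coupled. Holzhey and Wilczek \cite{HW} derived the four-dimensional equations
and studied their potentials, and numerical computations of quasinormal modes
have found no instability \cite{FPP,BP}. The closest earlier work is that of
Jansen, Rostworowski and Rutkowski \cite{JRR}. They obtained master equations
for one scalar and one Maxwell field in any dimension, and proved stability of
the string black hole in the vector sector. Their scalar sector consists of
three equations which in general cannot be decoupled. To our knowledge, no
proof of stability has been given for it, even for the four-dimensional string
black hole.

The tool used here comes from multichannel scattering. Samsonov, Sparenberg and
Baye \cite{SSB} factorize a coupled-channel Hamiltonian by a superpotential
$U=\sigma'\sigma^{-1}$, where $\sigma$ is a matrix solution with vanishing
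self-Wronskian which need not obey the physical boundary conditions. They
control $U$ by sorting the channels according to their thresholds. Kimura and
Tanaka \cite{KT} showed that a regular matrix $S$-deformation implies the mode
stability of a black hole, and found such deformations numerically in some
models. The difficulty is to prove that $\sigma$ is invertible at every radius.

We do this for all dilaton couplings, all dimensions, all multipoles and all
non-extremal charges, with any number of fields obeying the orthogonal
intersection rule. This gives mode stability (Theorem \ref{Th:stab}). We take
for $\sigma$ the static perturbations that are regular at the horizon, although
most of them grow at infinity. In a moving frame they split into channels with
thresholds $0$ and $(D-3)^2$. The frame is orthonormal for an indefinite
metric, and the channels of negative norm have the higher threshold. This fact
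reduces the invertibility of $\sigma$ to the positivity of a single $2\times2$
matrix, which does not depend on the couplings or on the charges.

Section 2 defines the black holes and derives the coupled-channel equations.
In Section 3 we construct the factorization solution, prove that the
superpotential is regular and deduce stability. Section 4 gives examples, and
Section 5 lists the questions left open.

\section{Multichannel form of the perturbation equations}

\subsection{Black holes and modes}

Put $D=n+2\geq4$ and $\kappa=n-1$. We consider $d$ dilatons
$\phi\in\mathbb{R}^d$ and $M$ Maxwell fields with the Lagrangian
\begin{equation}\label{Lag}
R-n\kappa\Big(|\rmd\phi|^2+\sum_I Z_I|F_I|^2\Big)\qquad
Z_I=\rme^{-2\gamma_I\cdot\phi}
\end{equation}
where $|F|^2=\frac12F_{\mu\nu}F^{\mu\nu}$. The couplings
$\gamma_I\in\mathbb{R}^d$ are assumed to satisfy
\begin{equation}\label{orth}
\gamma_I\cdot\gamma_J=-\kappa^2\qquad I\neq J.
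\end{equation}
For one Maxwell field this is no restriction. It means that the vectors
$\alpha_I=(\kappa,\gamma_I)$ are orthogonal. By Bessel's inequality the
numbers $\nu_I=\kappa^2/|\alpha_I|^2$ obey $\sum\nu_I\leq1$. The non-extremal
black holes are \cite{GM,DLP}
\begin{eqnarray}
\fl \rmd s^2=-\prod_IH_I^{-2\nu_I}f_0\,\rmd t^2+\prod_IH_I^{2\nu_I/\kappa}
\left(f_0^{-1}\rmd\rho^2+\rho^2\rmd\Omega_n^2\right)\nonumber\\
\fl \phi=-\sum_I\frac{\gamma_I}{|\alpha_I|^2}\ln H_I\qquad
F_I=\rmd\chi_I\wedge\rmd t\qquad
\chi_I=\frac{f_0\tanh\delta_I}{|\alpha_I|H_I}\label{BH}
\end{eqnarray}
with $f_0=1-(\rho_0/\rho)^\kappa$ and
$H_I=1+(\rho_0/\rho)^\kappa\sinh^2\delta_I$. Here $\rho_0>0$, and without loss
of generality $\delta_I\geq0$.

In terms of the area radius we write the metric as
$-N^2\rmd t^2+f^{-1}\rmd r^2+r^2\rmd\Omega_n^2$. It is checked in Section
\ref{S:static} that $r$ is a good coordinate, that $0<f<1$ and $N'>0$ outside
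the horizon, and that $f$ has a simple zero there. A prime means $\partial_r$.
The closed forms $G_I=Z_I*F_I$ equal $Q_I$ times the volume form of the unit
sphere. With
\[
S=N/\sqrt f\qquad \cV=\sum_IQ_I^2/Z_I\qquad W=\cV/r^{2\kappa}
\]
the field equations read
\begin{eqnarray}
\fl S'=\kappa r|\phi'|^2S\qquad
(Sr^\kappa f)'=\kappa Sr^{n-2}(1-W)\nonumber\\
\fl (r^n\sqrt fN')'=\kappa^2Sr^{n-2}W\qquad
(Sr^nf\phi')'=\frac12Sr^{-n}\partial_\phi\cV.\label{bg}
\end{eqnarray}
The tortoise coordinate is defined by $\rmd r_*=\rmd r/(Sf)$.

A \emph{growing mode} is a solution of the linearized field equations which is
proportional to $\rme^{\lambda t}$ with $\mathrm{Re}\,\lambda>0$, is smooth up
to the future horizon in the coordinates $(t+r_*,r)$, and grows at most
polynomially, together with each derivative, as $r\to\infty$ at fixed $t$.
Outgoing modes are included. A mode is \emph{pure gauge} if outside the horizon
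it is a Lie derivative of the background fields. By spherical symmetry it is
enough to consider one harmonic of scalar, vector or tensor type \cite{KI},
with multipole $\ell$. We set
\[
\mu=\ell(\ell+\kappa)\qquad \epsilon=(\mu-n)/n.
\]

\subsection{Scalar-type perturbations}

Let $Y$ be a scalar harmonic on the unit sphere, $\Delta Y=-\mu Y$, with unit
norm. We use the gauge of \cite{KMS}, whose spatial part is Bartnik's
quasi-spherical gauge \cite{Bar}. The angular and radial components of a gauge
vector remove the perturbation of the metric of the spheres. For $\ell\geq1$
its time component then removes $\delta g_{t\theta}$. Both steps are algebraic.
The lapse becomes $N+N_1Y$, the shift is $sY\partial_r$, and the spatial metric
is
\begin{equation}\label{QS}
\fl q=f^{-1}\rme^{2w}\rmd r^2+r^2|\rmd\theta+\beta\,\rmd r|^2\qquad
w=(v+rb)Y\qquad \beta=\frac n\mu\,b\,\nabla Y.
\end{equation}
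For $\ell=0$ we put $b=0$. The spheres have mean curvature
$\mathcal{H}=nr^{-1}\sqrt f\,(1+rbY)\rme^{-w}$, so that
$\delta\ln\mathcal{H}=-vY$. The dilatons are $\phi+\varphi Y$ and the flux
densities through the spheres are $Q_I+\psi_IY$. The other components of $G_I$
follow from $\rmd G_I=0$. Define
\begin{eqnarray}
\fl X=f(v-\kappa r\phi'\cdot\varphi)\qquad
\cD=\mu+nf(rN'/N-1)\nonumber\\
\fl \cP(b,\varphi,\psi)=\frac{\mu-n}{\mu}\,b^2+|\varphi-r\phi'b|^2
+\sum_I\frac{(\psi_I+nQ_Ib)^2}{\mu Z_Ir^{2\kappa}}.\label{calP}
\end{eqnarray}
For $\ell\geq1$ we have $\cD>0$ up to and including the horizon. The channel
vector $\Psi$ and the symmetric matrix $\sP\geq0$ are
\begin{eqnarray}
\fl \Psi=(X,\varphi,\psi)\qquad
\Psi^T\sP\Psi=Sfr^n\,\cP(-nX/\cD,\varphi,\psi)\qquad(\ell\geq1)\nonumber\\
\fl \Psi=\varphi\qquad \Psi^T\sP\Psi=Sfr^n|\varphi|^2\qquad(\ell=0).
\label{P}
\end{eqnarray}

\begin{prop}\label{P:red}
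There are real matrices $\sQ(r)$ and $\sR(r)=\sR^T(r)$ with the following
properties.

(i) For a growing mode, and for a static perturbation in the gauge \eref{QS}
(with $X=\psi=0$ if $\ell=0$), $\Psi$ solves the Euler--Lagrange equations of
\begin{equation}\label{red}
\fl \int\Big(\frac{\Psi_t^T\sP\Psi_t}{(Sf)^2}-L\Big)\rmd r\,\rmd t\qquad
L=\Psi'^T\sP\Psi'+2\Psi'^T\sQ\Psi+\Psi^T\sR\Psi.
\end{equation}

(ii) $\sP$ and $\sQ-\sQ^T$ tend to zero at the horizon.

(iii) A growing mode with $\sP\Psi\equiv0$ is pure gauge.
\end{prop}

\begin{proof}
We use the equivalent action with $Z_I^{-1}|G_I|^2$ in place of $Z_I|F_I|^2$.
We divide it by $n\kappa$ and expand its ADM form to second order. Let first
$\ell\geq1$. The scalar curvature of \eref{QS} is
\[
R_q=\frac{n\kappa}{r^2}-\frac{2\Delta\rme^w}{r^2\rme^w}
-2\sqrt f\,\rme^{-w}(\partial_r-\beta\cdot\nabla)\mathcal{H}
-\mathcal{H}^2-|\mathrm{II}|^2
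\]
where $\mathrm{II}$ is the second fundamental form of the spheres. The variable
$N_1$ multiplies the linearized Hamiltonian constraint. By \eref{bg} this is
\begin{equation}\label{con}
\frac{n(Sr^\kappa X)'}{Sr^{n-2}}+\mu v+\cD\,rb
=\frac{n\kappa}{r^{2\kappa}}\sum_I\frac{Q_I\psi_I}{Z_I}.
\end{equation}
It determines $b$, which equals $-nX'/\cD$ plus terms without derivatives.

After an integration by parts, the terms of the action that contain neither
$N_1$, $s$ nor time derivatives are
$-Sr^n(\rme^wL_1+f\rme^{-w}L_2)$, with
\begin{eqnarray*}
\fl L_1=r^{-2}(|\nabla\phi|^2-1)+r^{-2n}\cV\\
\fl L_2=\frac{|(\nabla\beta)^\circ|^2}{n\kappa}-\frac{(1+rbY)^2}{r^2}
-\frac{2N'(1+rbY)}{\kappa rN}+|\phi'-\beta\cdot\nabla\phi|^2\\
+\sum_I\frac{(\psi_I'+nQ_Ib)^2|\nabla Y|^2}{\mu^2Z_Ir^{2\kappa}}.
\end{eqnarray*}
In these two lines $\phi$ and $\cV$ are the perturbed quantities and $\circ$
denotes the trace-free part. The first term of $L_2$ integrates over the sphere
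to $(\mu-n)b^2/\mu$. On the background $L_1=fL_2$. The quadratic part is
therefore $-L$, where
\begin{eqnarray}
\fl \frac{L}{Sr^n}=f\cP(b,\varphi',\psi')-\frac{f'}{\kappa}vb
-2f\phi'\cdot(v\varphi'+nb\varphi)\nonumber\\
+\frac{(v+rb)\cV_1+\cV_2}{r^{2n}}+\frac{(W-1)v^2+\mu|\varphi|^2}{r^2}.
\label{Lfull}
\end{eqnarray}
Here $\cV_1$ and $\cV_2$ are the linear and quadratic Taylor terms of $\cV$ in
$(\varphi,\psi)$. With $b$ taken from \eref{con}, $L$ has the form \eref{red}.

The remaining terms of the action are $r^n/(Sf)$ times
\begin{eqnarray*}
\fl \frac{\mu}{2n\kappa r^2f}\Big(s-\frac{nr^2f}{\mu}b_t\Big)^2-\frac{s^2}{r^2}
+\frac{2s}{\kappa r}\Big(v_t+rb_t-s'+\frac{f's}{2f}\Big)\\
+|\varphi_t-s\phi'|^2+\sum_I\frac{(\psi_I)_t^2}{\mu Z_Ir^{2\kappa}}.
\end{eqnarray*}
Integrating $ss'$ by parts and using the first equation of \eref{bg}, we may
replace this by
\begin{equation}\label{kin}
\fl \frac{\mu}{2n\kappa r^2f}\Big(s+\frac{nr^2f}{\mu}b_t\Big)^2
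+\frac{2sX_t}{\kappa rf}+|\varphi_t|^2
+\sum_I\frac{(\psi_I)_t^2}{\mu Z_Ir^{2\kappa}}.
\end{equation}
The equation for $s$ is algebraic. It turns the first two terms into
$-2nX_t(X_t/f+rb_t)/(\kappa\mu)$. Insert \eref{con} and integrate $X_tX_t'$ by
parts. The mixed terms are then those of $\cP(-nX_t/\cD,\varphi_t,\psi_t)$, and
the coefficient of $X_t^2$ is
\[
\fl \frac{n^2}{\kappa\mu\cD^2}\left[r\cD'+\kappa(1+r^2|\phi'|^2)\cD\right]
=\frac{n^2}{\cD^2}\Big[\frac{\mu-n}{\mu}+r^2|\phi'|^2+\frac{n^2W}{\mu}\Big].
\]
This equality is the relation
$(Sr^\kappa(\cD-\mu))'=n\kappa Sr^{n-2}(nW-1)$, which follows from \eref{bg}.
The right-hand side is the coefficient required by \eref{calP}, so (i) holds.

Clearly $\sP=O(f)$. At the horizon $\cD=\mu+nrf'/2$ and
$\partial_\phi\cV=2r^{2n}f'\phi'$. In the terms with one derivative we may
there replace $fv$ by $X$ and $fb$ by $-\mu X/(r\cD)$. In \eref{Lfull} the
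coefficients of $X\varphi'$ and $X'\varphi$ then both tend to
$-nrf'\phi'/\cD$. Those of $X\psi_I'$ and $X'\psi_I$ both tend to
$-2nQ_I/(\cD Z_Ir^{2n-1})$. All other off-diagonal entries of $\sQ$ are $O(f)$.
This proves (ii).

For $\ell\geq2$, $\sP$ is invertible outside the horizon. For $\ell=1$ the
vector field $z(t,r)(rY\partial_r+\nabla Y)$, completed by a time component,
preserves the gauge. It changes $\Psi$ by $z(-\cD/n,r\phi',-nQ)$, which spans
the kernel of $\sP$. So in (iii) we may assume $\Psi=0$. Then $b=0$ by
\eref{con} and $s=0$ by its own equation. Varying $b$ in the original action
gives $\cD N_1=0$.

For $\ell=0$, the condition $\rmd G_I=0$ gives $\psi=0$ for a growing mode. The
first term of \eref{kin} is absent, and varying $s$ gives $X=0$. Putting
$b=\psi=X=0$ in \eref{Lfull} and \eref{kin} yields (i) and (ii). If
$\varphi=0$ then $v=0$, and a change of the time coordinate removes $s$. The
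radial Einstein equation then gives $(N_1/N)'=0$, which is again pure gauge.
\end{proof}

\section{Supersymmetric factorization}

Suppose that $\sigma(r)$ is a real square matrix solving the static equation
\begin{equation}\label{stat}
(\sP\sigma'+\sQ\sigma)'=\sQ^T\sigma'+\sR\sigma.
\end{equation}
Its self-Wronskian
\begin{equation}\label{Wr}
\sigma^T\sP\sigma'-\sigma'^T\sP\sigma+\sigma^T(\sQ-\sQ^T)\sigma
\end{equation}
is constant. Suppose that this constant is zero and that $\sigma$ is
invertible. Then the superpotential $U=\sigma'\sigma^{-1}$ makes
$\sM=\sP U+\sQ$ symmetric, and \eref{stat} gives $\sM'=\sR-U^T\sP U$. Hence
\begin{equation}\label{fact}
L=(\Psi'-U\Psi)^T\sP(\Psi'-U\Psi)+(\Psi^T\sM\Psi)'.
\end{equation}
This is the factorization of \cite{SSB}, written with a matrix weight. It is
valid also when $\sP$ is degenerate. We use it to prove our main result.

\begin{Th}\label{Th:stab}
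Let $D\geq4$ and let the couplings satisfy \eref{orth}. For all $\rho_0>0$ and
all $\delta_I$, every growing mode of the black hole \eref{BH} is pure gauge.
\end{Th}

\subsection{Factorization solution}\label{S:static}

Static solutions are described by a sigma model \cite{BMG}. Write the metric as
$-\rme^{2\kappa u}\rmd t^2+\rme^{-2u}h$ and put $x=(u,\phi)$,
$x_I=\alpha_I\cdot x$. The field equations say that $\Phi=(x,\chi)$ is a
harmonic map from $h$ into the space with the indefinite metric
\begin{equation}\label{target}
|\rmd x|^2-\sum_I\rme^{-2x_I}\rmd\chi_I^2
\end{equation}
and that $\mathrm{Ric}(h)=n\kappa\langle\rmd\Phi,\rmd\Phi\rangle$. By
\eref{orth}, this space is the product of a Euclidean space and $M$ Lorentzian
planes of constant curvature.

Choose the unit of length so that $\rho_0^\kappa=2$. Define $\tau<0$ by
$f_0=\rme^{2\kappa\tau}$, and let a dot mean $\partial_\tau$. The horizon is at
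$\tau=-\infty$. For \eref{BH} we have
\begin{eqnarray*}
\fl h=\rme^{2nA}\rmd\tau^2+\rme^{2A}\rmd\Omega_n^2\qquad
E:=\rme^{2\kappa A}=\sinh^{-2}\kappa\tau\\
\fl a:=\dot A=-\coth\kappa\tau\qquad E=a^2-1\qquad \dot a=\kappa E.
\end{eqnarray*}
The curve $\Phi(\tau)$ is a geodesic of unit speed. Let $e=(1,0)$ and
$c_I=1+2f_0\sinh^2\delta_I/H_I$, so that $1\leq c_I<a$. Then
\begin{eqnarray}
\fl \dot x=e+\sum_I\frac{\kappa(c_I-1)}{|\alpha_I|^2}\,\alpha_I\qquad
\dot x_I=\kappa c_I\qquad \dot u=1+\sum_I\nu_I(c_I-1)\nonumber\\
\fl \rme^{-x_I}\dot\chi_I=\rme^{x_I}Q_I=\sqrt{\nu_I(c_I^2-1)}.\label{geo}
\end{eqnarray}
In particular $1\leq\dot u<a$, and $a-\dot u$ has a simple zero at $f_0=0$.
Since $N=\rme^{\kappa u}$, $r=\rme^{A-u}$ and $f=(a-\dot u)^2/E$, the
properties of $r$, $f$ and $N$ stated in Section 2 follow.

Let $\ell\geq1$ and let $P$ be the Legendre function of the first kind of
degree $\ell/\kappa$. The functions $y_0=P(a)$ and
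$y_1=\sqrt E\,\rmd P/\rmd a$ are positive, and they solve
\begin{equation}\label{thr}
\ddot y_0=\mu E\,y_0\qquad \ddot y_1=(\kappa^2+\mu E)\,y_1.
\end{equation}
They represent channels with thresholds $0$ and $\kappa^2$. The corresponding
superpotentials $\omega_0=\dot y_0/y_0$ and $\omega=\dot y_1/y_1$ tend to $0$
and $\kappa$ at the horizon. We now list $d+M+1$ static perturbations, writing
$\delta\Phi=\xi Y$.

If $\xi$ is orthogonal to $\dot\Phi$, it does not change
$\langle\rmd\Phi,\rmd\Phi\rangle$. We may then take $\delta h=0$, and $\xi$ has
to solve the Jacobi equation with the additional term $\mu E\xi$. In the $I$th
plane the geodesic has the parallel timelike unit normal
\[
\sqrt{c_I^2-1}\;\alpha_I/|\alpha_I|+c_I\rme^{x_I}\partial_{\chi_I}.
\]
The curvature operator of the Jacobi equation has the eigenvalue
$|\alpha_I|^2\nu_I=\kappa^2$ on this vector. It vanishes on the orthogonal
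complement of these $M$ normals, which is spacelike. We obtain $M$ solutions
equal to $y_1$ times a parallel timelike vector, and $d$ solutions equal to
$y_0$ times a parallel spacelike vector.

The last solution is the static tidal perturbation of the Schwarzschild
geometry (compare \cite{KS}). Take $\xi=-z\dot\Phi$, and multiply the radial
and angular parts of $h$ by $\rme^{2H_0Y}$ and $\rme^{2kY}$. The trace-free
angular, the mixed and the radial Einstein equations are
\begin{equation}\label{grav}
\fl H_0=-(n-2)k\qquad \dot k-aH_0=nz\qquad \dot z+a\dot k=E(H_0+\epsilon k).
\end{equation}
They imply the other equations by the Bianchi identity. Eliminating $H_0$ and
$z$ shows that $\sqrt E\,k$ solves the second equation of \eref{thr}. We take
$k=y_1/\sqrt E$, which gives
\begin{equation}\label{p}
z=pk\qquad p:=(\omega-a)/n.
\end{equation}

Consider any linear combination of these solutions. From now on $k$, $z$ and
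$H_0$ include the coefficient of the last one. Apply the gauge vector
$\zeta Y\partial_\tau$. The functions $k$ and $H_0$ are replaced by
$K=k+a\zeta$ and $H=H_0+\dot\zeta+na\zeta$, and a shift $E\zeta\nabla Y$
appears. Write the new $\xi$ as $(u_1,\varphi,\chi_1)$ and put
$T=\langle\xi,\dot\Phi\rangle$. The metric of the physical spheres is
unperturbed when $K=u_1$. Since $a\neq\dot u$, this determines $\zeta$. Thus
\begin{equation}\label{uT}
u_1=k+a\zeta\qquad T=\zeta-pk.
\end{equation}
The spheres have mean curvature $n\rme^{-nA}(a+\Theta Y)$ in the metric $h$,
where $\Theta=\dot K+\mu E\zeta/n-aH$. From \eref{grav} we get
\begin{equation}\label{ThT}
\Theta=-nT+\epsilon E\zeta\qquad \dot T-H=-naT-\epsilon Ek.
\end{equation}
Passing to the physical metric $\rme^{-2u}h$, we find the channel variables
from
\begin{eqnarray}
\fl (a-\dot u)v=m-\Theta-(a+\kappa\dot u)u_1\qquad
m:=\dot u_1+(nu_1-H)\dot u\label{v}\\
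\fl \psi_I=\rme^{-2x_I}\dot\chi_{1I}
+(nu_1-H-2\kappa u_1-2\gamma_I\cdot\varphi)Q_I.\label{psi}
\end{eqnarray}
For $\ell\geq1$, let $\sigma$ be the matrix whose columns are the vectors
$\Psi$ of the $d+M+1$ solutions.

For $\ell=0$ we use the equation
$\ddot x=\sum\alpha_IQ_I^2\rme^{2x_I}$ of the background. Keep $h$ and $Q_I$
fixed and shift the horizon value of $x-\tau e$ by a small vector $\eta$
orthogonal to $e$. The horizon radius does not change, and by \eref{geo}
\begin{equation}\label{rad}
\delta x=\eta+\sum_I\frac{\alpha_I\cdot\eta}{|\alpha_I|^2}(c_I-1)\alpha_I.
\end{equation}
In the gauge \eref{QS} we have $\delta x+\zeta\dot x=(a\zeta,\varphi)$. Here
$\psi=0$. Also $X=0$, because $Sr^\kappa X$ is constant by \eref{con} and
vanishes at the horizon. The $d$ resulting vectors $\varphi$ are the columns of
$\sigma$.

\begin{lemma}\label{L:Wr}
For each $\ell\geq0$, $\sigma$ solves \eref{stat} and has zero self-Wronskian.
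\end{lemma}

\begin{proof}
The first claim is Proposition \ref{P:red}(i). Before $\zeta$ is applied, the
quantities $k$, $H_0$, $\delta x$ and $\psi$ are smooth functions of $f_0$ at
$f_0=0$. The function $\zeta$ has at most a simple pole there. It contributes
to $\varphi$, $\psi$ and $(a-\dot u)v$ with the coefficients $\dot\phi$, $0$
and $\ddot u-\epsilon E+n-(a+\kappa\dot u)\dot u$, all of which are $O(f_0)$.
Hence $\sigma$ is a smooth function of $r$ up to the horizon. By Proposition
\ref{P:red}(ii), the constant \eref{Wr} tends to zero there.
\end{proof}

\subsection{Regularity of the superpotential}

\begin{Th}\label{Th:reg}
For each $\ell\geq0$, $\sigma(r)$ is invertible at every point outside the
horizon.
\end{Th}

The proof for $\ell\geq1$ rests on two lemmas about the functions $\omega_0$
and $\omega$ alone. Put
\[
J=\omega^2+\kappa a\omega-\mu E\qquad \Gamma=\kappa(\omega+\kappa a)-J.
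\]

\begin{lemma}\label{L:ric}
For $\ell\geq1$ and $\tau<0$ we have $\omega>\omega_0$, $\omega>\kappa$,
$p\geq0$, $J>0$ and $\Gamma>0$.
\end{lemma}

\begin{proof}
The Riccati equations $\dot\omega_0=\mu E-\omega_0^2$ and
$\dot\omega=\kappa^2+\mu E-\omega^2$, together with $\dot a=\kappa E$, give
\begin{eqnarray*}
(\partial_\tau+\omega+\omega_0)(\omega-\omega_0)=\kappa^2\\
(\partial_\tau+\omega+\kappa)(\omega-\kappa)=\mu E\\
(\partial_\tau+\omega+a)(\omega-a)=\kappa^2-1+(\mu-n)E\\
(\partial_\tau+2\omega-\kappa a)J=\kappa^2(\omega+\kappa a)\\
(\partial_\tau+2\omega-\kappa a+\kappa)\Gamma=2\kappa\mu E.
\end{eqnarray*}
In each line the unknown is bounded as $\tau\to-\infty$, and the coefficient
added to $\partial_\tau$ has a positive limit. Integrating from $-\infty$ with
an integrating factor shows that the unknown has the sign of the right-hand
side.
\end{proof}

\begin{lemma}\label{L:pos}
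Let $\ell\geq1$, and let $u_1$ and $T$ be given by \eref{uT}. Then
\begin{eqnarray}
\fl \cB=(\omega+na)T^2-2nu_1T+(\kappa+a-\omega)u_1^2
+\epsilon E(kT+u_1\zeta)+\frac{\kappa(u_1-T)^2}{a-1}\label{B}
\end{eqnarray}
is a positive definite quadratic form in $(k,\zeta)$.
\end{lemma}

\begin{proof}
Substitution gives $\cB=B_1\zeta^2+2(\Gamma/n)k\zeta+B_2k^2$ with
\[
\fl B_1=E(\kappa+\epsilon a-np)\qquad
B_2=\frac{pJ}{n}+\frac{\kappa(1+p)(a+p)}{a-1}\qquad
\frac\Gamma n=\kappa(a+p)-\frac Jn.
\]
By Lemma \ref{L:ric}, $(a-1)B_2\geq\kappa(a+p)>\Gamma/n>0$. Inserting
$\omega=a+np$ in $J$, we also find
\[
\frac{B_1}{a-1}-\frac\Gamma n=n(1-p)^2+(a+1)(\epsilon+p)\geq0.
\]
Therefore $B_1>0$ and $B_1B_2>(\Gamma/n)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:reg}]
Let $\ell\geq1$. Suppose that a linear combination of the columns of $\sigma$
vanishes at some $\tau$. At that point $v=0$, $\varphi=0$ and $\psi=0$, and all
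formulas below are evaluated there. Decompose $\xi=T\dot\Phi+\xi_++\xi_-$,
where $\xi_+$ lies in the channels of threshold $0$ and $\xi_-$ in the timelike
ones. Let $|\xi_\pm|^2\geq0$ be the absolute values of their squared norms, and
put $\vartheta_I=\rme^{-x_I}\chi_{1I}$. By \eref{target} and \eref{geo},
\begin{eqnarray}
T^2+|\xi_+|^2-|\xi_-|^2=u_1^2-\sum_I\vartheta_I^2\label{norm}\\
u_1\dot u-T=\sum_IQ_I\chi_{1I}=\sum_I\sqrt{\nu_I(c_I^2-1)}\;\vartheta_I.
\label{par}
\end{eqnarray}
We compute $\frac12\partial_\tau\langle\xi,\xi\rangle+(nu_1-H)T$ in two ways.
In the parallel frame it equals
\[
T(\dot T-H+nu_1)+\omega_0|\xi_+|^2-\omega|\xi_-|^2.
\]
In the coordinates of \eref{target}, using $\psi=0$ in \eref{psi}, it equals
\[
u_1m-2\kappa u_1(u_1\dot u-T)+\kappa\sum_Ic_I\vartheta_I^2.
\]
Since $v=0$, \eref{v} gives $m=\Theta+(a+\kappa\dot u)u_1$. Equate the two
expressions, eliminate $|\xi_-|^2$ by \eref{norm}, and use \eref{ThT}. The
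result is
\begin{eqnarray}
\fl 0=(\omega-\omega_0)|\xi_+|^2+(\omega-\kappa)\sum_I\vartheta_I^2+\cB
\nonumber\\
+\kappa\Big[\sum_I(c_I+1)\vartheta_I^2-\dot u\,u_1^2-u_1^2+2u_1T
-\frac{(u_1-T)^2}{a-1}\Big].\label{key}
\end{eqnarray}
The square bracket is non-negative. Indeed, for any real $\Lambda$, completing
squares and using \eref{par} and \eref{geo} gives
\[
\sum_I(c_I+1)\vartheta_I^2\geq2\Lambda(u_1\dot u-T)-\Lambda^2(\dot u-1).
\]
Since $\dot u<a$, it follows that
\[
\sum_I(c_I+1)\vartheta_I^2-\dot u\,u_1^2
\geq\Lambda^2-2\Lambda T-a(\Lambda-u_1)^2.
\]
The choice $\Lambda=u_1+(u_1-T)/(a-1)$ proves the claim.

By Lemmas \ref{L:ric} and \ref{L:pos}, every term of \eref{key} is
non-negative and must vanish. Thus $\xi_+=0$, $\vartheta_I=0$ and $k=\zeta=0$.
Then $u_1=T=0$, and $\xi_-=0$ by \eref{norm}. As $y_0$ and $y_1$ are positive,
all coefficients of the linear combination are zero.

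Now let $\ell=0$ and suppose that $\varphi=0$ at some point. There
$\delta x=\zeta(ae-\dot x)$. Let $\perp$ denote the projection orthogonal to
all the $\alpha_I$. By \eref{geo} and \eref{rad},
\[
c_I\,\alpha_I\cdot\eta=\zeta\kappa(a-c_I)\qquad \eta_\perp=\zeta(a-1)e_\perp.
\]
Since $|e_\perp|^2=1-\sum\nu_I$, we obtain
\[
0=e\cdot\eta=\zeta\Big[\sum_I\nu_I\Big(\frac a{c_I}-1\Big)
+(a-1)\Big(1-\sum_I\nu_I\Big)\Big].
\]
The bracket is positive. Hence $\zeta=0$ and $\eta=0$.
\end{proof}

\subsection{Absence of growing modes}

The last step needs no information on $U$ at the ends of the line.

\begin{lemma}\label{L:grow}
Let $P_0\geq0$, $R_0\geq0$ and $U_0$ be smooth matrix functions of
$r_*\in\mathbb{R}$. Put $A^-=-\rmd/\rmd r_*+U_0$, let $A^+$ be its formal
adjoint, and let $\mathrm{Re}\,\lambda>0$. If
$(A^+P_0A^-+R_0+\lambda^2P_0)\Psi=0$ and $\Psi^\dagger P_0\Psi$ is polynomially
bounded, then $P_0\Psi=0$.
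\end{lemma}

\begin{proof}
Write $|\Psi|^2=\Psi^\dagger P_0\Psi$. Let $g$ be real and compactly supported,
with derivative $g_*$. Multiply the equation by $\bar\lambda g^2\Psi^\dagger$,
integrate and take the real part. This gives
\[
\fl \mathrm{Re}\,\lambda\int g^2\left(|A^-\Psi|^2+|\lambda|^2|\Psi|^2\right)
\leq2|\lambda|\int|gg_*|\,|\Psi|\,|A^-\Psi|.
\]
By Young's inequality,
$(\mathrm{Re}\,\lambda)^2\int g^2|\Psi|^2\leq\int g_*^2|\Psi|^2$. The growth
condition allows us to take $g=\rme^{-\varepsilon|r_*|}$ with
$0<\varepsilon<\mathrm{Re}\,\lambda$. Hence $|\Psi|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:stab}]
\emph{Scalar type.} The perturbation of the metric of the spheres can be
removed by a gauge vector that is smooth on the future horizon. In that gauge
$\varphi$, $\psi$ and $fv$ are smooth there, because $-2n^2fvY/r^2$ is the
variation of the squared norm of the mean curvature vector of the spheres. The
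remaining gauge transformation, along $\partial_t$, does not change them. So at
fixed $t$ the vector $\Psi$ is bounded near the horizon, and it grows at most
polynomially at infinity. By Lemma \ref{L:Wr} and Theorem \ref{Th:reg}, the
factorization \eref{fact} holds. Lemma \ref{L:grow} applies with
$P_0=\sP/(Sf)$, $U_0=SfU$ and $R_0=0$. Proposition \ref{P:red}(iii) shows that
the mode is pure gauge.

\emph{Vector type.} Let $\mathbb{V}$ be a divergence-free vector harmonic,
$\ell\geq1$. In a suitable gauge the angular part of the metric is
$r^2|\rmd\theta+\mathbb{V}C|^2$, where $C$ is a one-form on the $(t,r)$ plane.
The Maxwell potentials change by $j_I\mathbb{V}$, and the dilatons do not
change. Let $\rmd C$ be $\varpi$ times the area form of that plane. Up to the
choice of orientation, the quadratic Lagrangian is
\begin{eqnarray*}
\fl \frac12r^{n+2}\varpi^2-\frac12(\mu-n)r^n|C|^2\\
+n\kappa\sum_I\left[2Q_Ij_I\varpi-Z_Ir^{n-2}|\rmd j_I|^2
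-(\mu+n-2)Z_Ir^{n-4}j_I^2\right].
\end{eqnarray*}
With $\Xi=r^{n+2}\varpi+2n\kappa\sum Q_Ij_I$, the equation for $C$ is
$\rmd\Xi=\pm(\mu-n)r^n*C$. Hence, on the $(t,r)$ plane,
\begin{eqnarray*}
\mathrm{div}(r^{-n}\rmd\Xi)=(\mu-n)\varpi\\
\mathrm{div}(Z_Ir^{n-2}\rmd j_I)=(\mu+n-2)Z_Ir^{n-4}j_I-Q_I\varpi.
\end{eqnarray*}
For $\ell\geq2$ this system for $(\Xi,j)$ has the form of Lemma \ref{L:grow},
with $U_0=0$ and
$P_0=\mathrm{diag}(r^{-n}/(\mu-n),\,2n\kappa Z_Ir^{n-2})$. The quadratic form
of $R_0$ is
\[
N^2\Big[r^{n+2}\varpi^2+2n\kappa(\mu+n-2)\sum_IZ_Ir^{n-4}j_I^2\Big]\geq0.
\]
Both $\Xi$ and $j_I$ are smooth on the future horizon. So they vanish, and
$C=0$. For $\ell=1$, $\rmd\Xi=0$ gives $\Xi=0$, and the same argument gives
$j_I=0$. Then $C$ is closed and $\mathbb{V}$ is a Killing field, so the mode is
pure gauge.

\emph{Tensor type.} Only the metric is perturbed. The amplitude $\Psi$ obeys
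the massless wave equation $\mathrm{div}(r^n\rmd\Psi)=\mu r^{n-2}\Psi$
\cite{KI,JRR}, and Lemma \ref{L:grow} applies with $U_0=0$.
\end{proof}

\section{Examples}

\subsection{One Maxwell field}

For $d=M=1$ the condition \eref{orth} is void. Theorem \ref{Th:stab} therefore
covers the non-extremal Gibbons--Maeda black holes for every coupling $\gamma$
and every $D\geq4$. For $D=4$ the Lagrangian is
$R-2|\rmd\phi|^2-\rme^{-2\gamma\phi}F_{\mu\nu}F^{\mu\nu}$. The value $\gamma=1$
gives the string black hole of \cite{GHS}, whose scalar sector was not settled
in \cite{JRR}. The magnetic solutions follow by duality. The superpotential is
a $3\times3$ matrix. In four dimensions $P$ is the Legendre polynomial of
degree $\ell$, and the entries of $\sigma$ are rational functions of $\rho$.

\subsection{Several charges}

For $D=4$, the four vectors $(\pm1,\pm1,\pm1)$ with an even number of minus
signs satisfy \eref{orth}. For $D=5$, so do three vectors of squared length $8$
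in a plane, at mutual angles of $120^\circ$. The solutions \eref{BH} are then
the four-charge and three-charge black holes of toroidally compactified string
theory \cite{CY,HMS}. They are mode stable within the Lagrangian \eref{Lag} for
arbitrary unequal charges. Their scalar sectors have eight and six channels.

\subsection{A model without orthogonality}

Some condition on the couplings is needed for Theorem \ref{Th:reg}. Take $d=1$,
$M=2$ and $\gamma_1=-\gamma_2=\gamma$. The Reissner--Nordstr\"om metric with
$\phi=0$ and $Q_1=Q_2=Q\neq0$ is a solution, and the derivation of \eref{Lfull}
does not use \eref{orth}. Choose $X=0$ and
$\psi_1=-\psi_2=-2\gamma Q\varphi$. Then $v=b=0$ and
\[
\fl L=r^n\Big[f\varphi'^2+\frac{\mu\varphi^2}{r^2}
+4\gamma^2Q^2\Big(\frac{2f\varphi'^2}{\mu r^{2\kappa}}
-\frac{\varphi^2}{r^{2n}}\Big)\Big].
\]
Fix $\varphi\neq0$ with compact support. Take first $\mu$ and then $\gamma$
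large. Then $\int L\,\rmd r<0$, so no regular superpotential satisfying
\eref{fact} exists.

\section{Conclusion and perspectives}

The black holes \eref{BH} have no growing modes, whatever the dimension, the
charges and the couplings subject to \eref{orth}. The proof does not decouple
the dynamical equations. Only the static equations are diagonalized, and their
solutions supply a matrix superpotential. Its regularity follows from the
identity \eref{key}, in which the difference of the two thresholds enters
through the positive coefficient $\omega-\omega_0$.

We have not proved decay of perturbations, and we have not treated extremal or
rotating black holes. The full supergravity theories behind Section 4.2 contain
further fields and Chern--Simons couplings, which are absent from \eref{Lag}.
Their static sigma models are symmetric spaces, so the static channels again
have constant thresholds. It is natural to ask whether an analogue of
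\eref{key} holds for them, in particular for dyonic black holes.

\end{document}
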